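\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[normalem]{ulem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\va}{{\vec{a}}}
\newcommand{\vb}{{\vec{b}}}
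\newcommand{\vc}{{\vec{c}}}
\newcommand{\ve}{{\vec{e}}}
\newcommand{\vh}{{\vec{h}}}
\newcommand{\vk}{{\vec{k}}}
\newcommand{\vu}{{\vec{u}}}
\newcommand{\vv}{{\vec{v}}}
\newcommand{\vw}{{\vec{w}}}
\newcommand{\vx}{{\vec{x}}}
\newcommand{\vy}{{\vec{y}}}
\newcommand{\vz}{{\vec{z}}}
\newcommand{\zr}[1]{{\llbracket #1\rrbracket}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cs}{cs}

\title{Hitting Sets for Sums of Powers of Low-Degree Polynomials,\\ in Logarithmically Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time black-box identity test for sums of $s$ powers of constant-degree polynomials in $O(\lg s)$ variables, over every field of characteristic zero. Such a test was known for powers of linear forms, by work of Forbes, Ghosh and Saxena~\cite{FGS18}. For powers of quadratics, the best bound we know of was quasipolynomial~\cite{For15}.

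Our test also applies when each summand is a product of powers of $O(\lg s)$ constant-degree polynomials, and to limits of such sums. More generally, it applies to every polynomial in logarithmically many variables whose spaces of shifted partial derivatives grow slowly.

The proof reduces the polynomial modulo $2$. We show that the bound on shifted partials survives this reduction, and that it then forces the coefficients to have low rank across every binary digit of the exponents. We isolate a monomial in any polynomial of this kind by adapting the bit-flipping argument of Hoza~\cite{Hoz26}.
\end{abstract}

\section{Introduction}

In the polynomial identity testing (PIT) problem we are given an algebraic circuit and must decide, without randomness, whether it computes zero. A \emph{black-box} test may only evaluate the circuit. Designing one amounts to listing a small set of points on which no nonzero circuit of the given kind vanishes. Since such sets yield circuit lower bounds~\cite{HS80,Agr05}, it is natural to seek them first for the models where lower bounds are already known. The survey~\cite{SY10} gives more background.

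One such model is the \emph{sum of powers of low-degree polynomials},
\begin{equation}\label{eq:powers}
	f(\vx)=c_1Q_1(\vx)^{e_1}+\cdots+c_sQ_s(\vx)^{e_s},\qquad \deg Q_i\le\delta,
\end{equation}
where $\delta$ is a constant. Kayal~\cite{Kay12} introduced the method of \emph{shifted partial derivatives} to prove an exponential lower bound for this model, and the method went on to give strong lower bounds for depth-$4$ circuits~\cite{GKKS14}. Forbes~\cite{For15} used it to construct hitting sets of size $(nds)^{O(\lg s)}$ for the $n$-variate polynomials of degree $d$ of the form \eqref{eq:powers}. Whether polynomial size is achievable has been open since.

Forbes, Ghosh and Saxena~\cite{FGS18} proposed attacking such questions first for \emph{log-variate} circuits, where $n$ is logarithmic in the size. For general circuits, this regime already carries the main difficulty of PIT~\cite{AGS19}. They obtained polynomial-size hitting sets for log-variate polynomials whose partial derivatives span a space of low dimension, which covers $\delta=1$. The hypothesis fails for $\delta=2$. The derivatives of the single power $(x_1^2+\cdots+x_n^2)^e$ span all forms of degree $e$ (see~\cite{Rez92}). Moreover, for $n=\Theta(\lg s)$ the bound of~\cite{For15} is no better than that of the full grid of $(d+1)^n$ points.

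In this work we solve the log-variate problem in characteristic zero, for every constant $\delta$. We do so by proving the analogue of the theorem of~\cite{FGS18} for shifted partial derivatives.

\subsection{The models}

We work with the following extension of \eqref{eq:powers}.

\begin{definition}[Power sums]\label{def:model}
	A polynomial $f\in\F[x_1,\ldots,x_n]$ is an \emph{$(s,r,\delta)$-power sum} if
	\[
		f(\vx)=\sum_{i=1}^s c_i\prod_{j=1}^r Q_{i,j}(\vx)^{e_{i,j}},
	\]
	where $c_i\in\F$, $e_{i,j}\in\N$, and each $Q_{i,j}\in\F[\vx]$ has degree at most $\delta$. Here $s,r,\delta\ge1$, and the exponents are unrestricted.
\end{definition}

Taking $r=1$ gives \eqref{eq:powers}. With $r=n+1$ each power may be multiplied by a monomial, which is the model treated in~\cite{For15}. With $\delta=1$ we get depth-$3$ circuits in which each product gate has at most $r$ \emph{distinct} factors. For $r=n$ these include sums of sparse polynomials, each written in its own affine coordinates.

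Our tests use just one property of power sums. It is stated in terms of the Hasse derivatives $\partial_\vb$ and the sets $\zr{q}=\{0,\ldots,q-1\}$.

\begin{definition}[Growth]\label{def:growth}
	For $f\in\F[x_1,\ldots,x_n]$ and an integer $q\ge1$, let
	\[
		\cS_q(f):=\Span_\F\left\{\vx^\va\,\partial_\vb f \;:\; \va\in\zr{2q}^n,\ \vb\in\zr{q}^n\right\}.
	\]
	The \emph{growth} of $f$ is $\gamma(f):=\sup_{q\ge1}\ \dim\cS_q(f)/q^n$.
\end{definition}

The space $\cS_q(f)$ has $2^nq^{2n}$ generators. When $f\ne0$, the multiples of $f$ alone give it dimension at least $(2q)^n$. Small growth thus means that, at every scale, the derivatives add little to the multiples. This is a quantitative form of Bernstein's notion of a holonomic function~\cite{Ber72}.

\subsection{Our results}

\begin{definition}[Hitting set]
	A set $\cH\subseteq\F^n$ is a \emph{hitting set} for a class $\cC\subseteq\F[x_1,\ldots,x_n]$ if each nonzero $f\in\cC$ is nonzero at some point of $\cH$. We call a family of hitting sets \emph{explicit} if it can be listed deterministically in time polynomial in $n$ and the stated bound on its size.
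\end{definition}

Our main result is the following.

\begin{thmm}[Hitting sets for power sums, see Corollary~\ref{cor:power-sums}]\label{thm:intro-main}
	Let $\F$ have characteristic zero. The $n$-variate $(s,r,\delta)$-power sums of degree at most $d$ have an explicit hitting set of size
	\[
		d\cdot(s\lg 2d)^{O(1)}\cdot(\delta+1)^{O(n+r)}.
	\]
	In particular, the size is $\poly(s,d)$ when $\delta=O(1)$ and $n,r=O(\lg sd)$.
\end{thmm}

The implied constants in the displayed bound are absolute. The points have integer coordinates, and the same set hits all limits of power sums. The result extends to any number of variables, provided that the polynomial depends on only logarithmically many linear forms (Corollary~\ref{cor:essential}).

Theorem~\ref{thm:intro-main} is a special case of a statement that does not mention circuits.

\begin{thmm}[Hitting sets from shifted partials, see Theorem~\ref{thm:main}]\label{thm:intro-growth}
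	Let $\F$ have characteristic zero. There is an explicit list of $\poly(2^n,W,\lg d)$ vectors $\vw\in\N^n$, with entries at most $\poly(2^n,W,\lg d)$, that has the following property. If $f\in\F[x_1,\ldots,x_n]$ is nonzero, of degree at most $d$ and of growth at most $W$, then $f(t^{w_1},\ldots,t^{w_n})\ne0$ for at least half of the vectors in the list.
\end{thmm}

For comparison, the Kronecker substitution uses exponents as large as $(d+1)^{n-1}$.

We note two limitations. We do not obtain polynomial size for \eqref{eq:powers} with an unrestricted number of variables, and we leave that question open. Also, in characteristic $p>0$ our bounds acquire a factor of $p^{O(n)}$, so they say nothing new when $p$ is large.

\subsection{Related work}

\paragraph{Powers of Linear Forms:} Saxena~\cite{Sax08} gave a white-box test for the case $\delta=1$ of \eqref{eq:powers}. Quasipolynomial hitting sets were found by Agrawal, Saha and Saxena~\cite{ASS13} and by Forbes and Shpilka~\cite{FS13}. Forbes, Saptharishi and Shpilka~\cite{FSS14} reduced the exponent to $O(\lg\lg sd)$. Polynomial size was reached for log-variate circuits in~\cite{FGS18}, and recently for any number of variables by Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri and Sinhababu~\cite{BLMSSS26}.

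\paragraph{Powers of Higher-Degree Polynomials:} Besides~\cite{FGS18}, the work closest to ours is that of Forbes~\cite{For15}. He used shifted partials to find a monomial with $O(\lg s)$ variables, and then searched for it exhaustively. In the log-variate regime every monomial has that few variables, and the whole cost lies in searching over the exponents. This is the cost that we remove. Shpilka and Tal~\cite{ST26} and Kaplan, Shpilka and Tal~\cite{KST26} give small hitting sets for sums of \emph{high} powers in any number of variables. There the exponent must be large compared with the number of summands. We assume no relation between the two.

\paragraph{Isolation:} A set of weights \emph{isolates} a monomial of $f$ if that monomial is the only one of least weight. Klivans and Spielman~\cite{KS01} constructed such weights for sparse polynomials. Minimum-weight bases of a coefficient matrix, which we also use, appear in the rank condensers of~\cite{FSS14} and in the basis isolation of Agrawal, Gurjar, Korwar and Saxena~\cite{AGKS15}. In his proof that $\mathsf{NL}=\mathsf{UL}$, Hoza~\cite{Hoz26} showed how a single short seed can break ties at all levels of a recursion. He bounds the effect that flipping one bit of the seed has on a minimum weight. Our Lemma~\ref{lem:flip} is a version of this argument, which we know from its extension by Pavan and Vinodchandran~\cite{PV26}.

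\paragraph{Positive Characteristic:} Splitting a power series according to its exponents modulo $p^i$ is the basis of Christol's theorem on automatic sequences~\cite{Chr79}. It is also classical that in characteristic $p$ this splitting is carried out by differential operators. We combine this fact with the shifted-partials bound, and apply the result to polynomials in characteristic zero.

\subsection{Proof technique}

Let $g$ be a polynomial and $q$ an integer. Cut the lattice $\N^n$ of exponents into boxes of side $q$, and view the coefficients of $g$ in each box as a vector of length $q^n$. We call the dimension spanned by these vectors the \emph{digit rank} of $g$ at scale $q$. For example, over $\F_2$ the polynomial $(1+x)^e$ has digit rank $1$ whenever $q$ is a power of $2$, by Lucas's theorem. Over the rationals its digit rank can be large.

Our first step is to pass from characteristic zero to characteristic $2$. We cannot reduce the circuit, since its summands may cancel modulo a high power of $2$. We therefore scale the polynomial $f$ itself so that its reduction $\bar f$ is nonzero. We have no circuit for $\bar f$, but ranks do not increase under reduction, so $\bar f$ still has small growth. In characteristic $2$ we show that growth $W$ implies digit rank at most $W$ at every scale $2^i$. It then suffices to isolate a monomial of $\bar f$.

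Suppose that two monomials $\vx^\ve$ and $\vx^{\ve'}$ of $\bar f$ both have least weight under $\vw$. Then each is lightest in its own box. The boxes span a space of dimension at most $W$, so the lightest weight in a box, measured from its corner, is one of $W$ numbers $\alpha_1(\vw),\ldots,\alpha_W(\vw)$. The tie therefore gives an equation
\[
	q\ip{\vb}{\vw}+\alpha_i(\vw)-\alpha_{i'}(\vw)=0,
\]
where $\vb$ is the offset between the two boxes. We know little about the functions $\alpha_i$, except that they change slowly. If $\vw$ moves in a direction $\vv$ with $|\ip{\vb}{\vv}|\ge2|\vv|_1$, then the first term changes faster than the other two can compensate. With many such directions available, the equation holds for few $\vw$.

We are free to choose the scale $q$ separately for each tie. A coarse scale makes $\vb$ too short to have good directions. A fine scale leaves too many possible offsets for a union bound. For instance, insisting that some coordinate of $\vb$ exceed $n$ would leave $n^{\Omega(n)}$ offsets, which is superpolynomial when $n=\lg s$. We choose the scale at which $\prod_j(1+|b_j|)$ is $2^{\Theta(n)}$. There are only $2^{O(n)}$ such offsets, and we show that a single heavy-tailed distribution on directions serves each of them with constant probability.

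\subsection{Organization}

Section~\ref{sec:tools} collects three standard facts. In Section~\ref{sec:growth} we bound the growth of power sums, and in Section~\ref{sec:digit} we derive small digit rank from small growth. Section~\ref{sec:isolation} constructs the isolating weights. Theorems~\ref{thm:intro-main} and~\ref{thm:intro-growth} are proved in Section~\ref{sec:hitting}.

\subsection{Notation and definitions}

We write $[n]=\{1,\ldots,n\}$ and $\zr{n}=\{0,\ldots,n-1\}$, and $\lg$ is the logarithm to base $2$. Vectors are in bold. We put $\vx^\va=\prod_jx_j^{a_j}$, $|\va|_1=\sum_j|a_j|$ and $|\va|_\infty=\max_j|a_j|$. For an integer $q$ we abbreviate $(x_1^q,\ldots,x_n^q)$ to $\vx^q$, and for a variable $t$ we abbreviate $(t^{w_1},\ldots,t^{w_n})$ to $t^\vw$. Degree means total degree, and degree bounds $d$ are at least $1$.

The \emph{Hasse derivative} $\partial_\vb f$ is the coefficient of $\vz^\vb$ in $f(\vx+\vz)$. Thus $\partial_\vb\vx^\vc=\prod_j\binom{c_j}{b_j}\cdot\vx^{\vc-\vb}$, so these operators are defined over $\Z$.

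The \emph{weight} of $\vx^\ve$ under $\vw\in\Z^n$ is $\ip{\ve}{\vw}$. We say that $\vw$ \emph{isolates} a nonzero polynomial $g$ if exactly one monomial of $g$ has least weight. In that case $g(t^\vw)\ne0$.

\section{Tools}\label{sec:tools}

In this section we record the facts from earlier work that we need.

\paragraph{Valuation Rings:} A subring $R$ of a field $\F$ is a \emph{valuation ring} of $\F$ if, for every nonzero $c\in\F$, it contains $c$ or $1/c$. Such a ring has a unique maximal ideal. The following is a special case of Chevalley's extension theorem (see \cite[Theorem 10.2]{Mat86}).

\begin{lemma}\label{lem:chevalley}
	Every field of characteristic zero has a valuation ring whose maximal ideal contains $2$.
\end{lemma}

We use this ring only in the analysis, so it need not be computable.

\paragraph{Cone Size:} Following~\cite{FGS18}, the \emph{cone size} of $\vb\in\Z^n$ is $\cs(\vb):=\prod_j(1+|b_j|)$. As observed there, few vectors have small cone size.

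\begin{lemma}\label{lem:cone}
	At most $3^nC^2$ vectors $\vb\in\Z^n$ satisfy $\cs(\vb)\le C$. They can be listed in time $\poly(2^n,C)$.
\end{lemma}
\begin{proof}
	Their number is at most $\sum_{\vb\in\Z^n}(C/\cs(\vb))^2=C^2(\pi^2/3-1)^n\le3^nC^2$. We list them one coordinate at a time. Every prefix of cone size at most $C$ extends by zeros to a vector on the list, so no work is wasted.
\end{proof}

\paragraph{Rank Condensers:} The following construction of Gabizon and Raz is needed only for Corollary~\ref{cor:essential}.

\begin{lemma}[\cite{GR08}]\label{lem:GR}
	Let $E(\tau)$ be the $n\times k$ matrix with entries $E(\tau)_{i,j}=\tau^{ij}$, for $i\in[n]$ and $j\in[k]$. If $M\in\F^{k\times n}$ has rank $k$, then $M\cdot E(\tau)$ is invertible for all but at most $nk^2$ values $\tau\in\F$.
\end{lemma}

\section{Shifted Partials of Power Sums}\label{sec:growth}

In this section we show that power sums have small growth. For $r=1$ this is the argument of Kayal~\cite{Kay12}: a derivative of $Q^e$ is $Q^e$ times a rational function of low degree. With $r$ factors, putting these rational functions over a common denominator would cost a factor of $r^n$, which we cannot afford. The next lemma avoids this. A similar estimate follows from Chardin's bound on Hilbert functions~\cite{Cha89}, but we give a direct proof.

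\begin{lemma}\label{lem:inverses}
	Let $Q_1,\ldots,Q_r\in\F[x_1,\ldots,x_n]$ be nonzero and of degree at most $\delta$. Then the rational functions $\vx^\va\prod_jQ_j^{-k_j}$, with $\va\in\N^n$, $\vk\in\N^r$ and $|\va|_1+|\vk|_1\le D$, span an $\F$-space of dimension at most $(\delta+2)^r\binom{n+D}{n}$.
\end{lemma}
\begin{proof}
	We perturb the functions $1/Q_j$. By Hensel's lemma, the equation
	\[
		\epsilon\,y_j^{\delta+2}+Q_jy_j-1=0
	\]
	has a solution $y_j\in\F(\vx)[[\epsilon]]$ with constant term $1/Q_j$. Over $\F(\epsilon)$, the equation expresses $y_j^{\delta+2}$ as a polynomial in $\vx$ and $y_j$ of degree at most $\delta+1$. By induction on the degree, each product $\vx^\va\vy^\vk$ with $|\va|_1+|\vk|_1\le D$ is therefore an $\F(\epsilon)$-linear combination of such products in which all $k_j\le\delta+1$. There are at most $L:=(\delta+2)^r\binom{n+D}{n}$ of these.

	Hence any $L+1$ of the products $\vx^\va\vy^\vk$ satisfy a nontrivial linear relation over $\F(\epsilon)$. After scaling, the coefficients of the relation lie in $\F[\epsilon]$ and are not all divisible by $\epsilon$. Setting $\epsilon=0$ gives a nontrivial $\F$-linear relation among the corresponding functions $\vx^\va\prod_jQ_j^{-k_j}$.
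\end{proof}

\begin{lemma}\label{lem:growth}
	Every $n$-variate $(s,r,\delta)$-power sum $f$ has $\gamma(f)\le s\,(3\delta+9)^{n+r}$.
\end{lemma}
\begin{proof}
	Since $\cS_q(f+g)\subseteq\cS_q(f)+\cS_q(g)$, it is enough to treat a single nonzero product $T=\prod_{j\in[r]}Q_j^{e_j}$. We may assume that every $Q_j$ is nonzero. Then
	\[
		T(\vx+\vz)=T(\vx)\prod_{j\in[r]}\Bigl(1+\sum_{\vc\ne\vec0}\vz^\vc\,Q_j^{-1}\partial_\vc Q_j\Bigr)^{e_j}.
	\]
	For $\vc\ne\vec0$, the function $Q_j^{-1}\partial_\vc Q_j$ has degree at most $\delta$ as a polynomial in $\vx$ and $Q_j^{-1}$. A term in the coefficient of $\vz^\vb$ involves at most $|\vb|_1$ of these functions. So for $\va\in\zr{2q}^n$ and $\vb\in\zr{q}^n$, the quotient $\vx^\va\partial_\vb T/T$ is a polynomial in $\vx,Q_1^{-1},\ldots,Q_r^{-1}$ of degree at most $D:=(\delta+2)nq$. Lemma~\ref{lem:inverses} and the estimate $\binom{m}{n}\le(3m/n)^n$ now give
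	\[
		\dim\cS_q(T)\le(\delta+2)^r\binom{n+D}{n}\le(\delta+2)^r\bigl(3(\delta+3)q\bigr)^n.\qedhere
	\]
\end{proof}

\begin{remark}\label{rem:border}
	Among polynomials of degree at most $d$, the condition $\gamma(f)\le W$ says that certain minors vanish, in matrices whose entries are linear in the coefficients of $f$. The condition is thus Zariski closed, and Lemma~\ref{lem:growth} also holds for limits of power sums.
\end{remark}

\section{From Shifted Partials to Digit Rank}\label{sec:digit}

In this section we turn a bound on the growth of a polynomial into a statement about its coefficients. The statement concerns the following matrix.

\begin{definition}[Digit matrix]
	Let $\K$ be a field, $g\in\K[x_1,\ldots,x_n]$ and $q\ge1$. The \emph{digit matrix} $M_q(g)$ has rows indexed by $\va\in\zr{q}^n$ and columns indexed by $\vh\in\N^n$. Its $(\va,\vh)$-th entry is the coefficient of $\vx^{\va+q\vh}$ in $g$.
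\end{definition}

Column $\vh$ lists the coefficients of $g$ in the box $q\vh+\zr{q}^n$, and only finitely many columns are nonzero. We begin in positive characteristic.

\begin{lemma}\label{lem:cartier}
	Let $\K$ have characteristic $p>0$, and let $q=p^i$ with $i\ge0$. Then $\rank M_q(g)\le\gamma(g)$ for every $g\in\K[x_1,\ldots,x_n]$.
\end{lemma}
\begin{proof}
	Write $g=\sum_{\vc\in\zr{q}^n}\vx^\vc g_\vc(\vx^q)$. The coefficients of $g_\vc$ form row $\vc$ of $M_q(g)$, so the space $V:=\Span_\K\{g_\vc(\vx^q)\}_\vc$ has dimension $\rank M_q(g)$.

	Since $(x_j+z_j)^q=x_j^q+z_j^q$, we have $g_\vc((\vx+\vz)^q)\equiv g_\vc(\vx^q)$ modulo $z_1^q,\ldots,z_n^q$. It follows that
	\[
		\partial_\vb g=\sum_{\vc\in\zr{q}^n}g_\vc(\vx^q)\,\partial_\vb\vx^\vc\qquad\text{for }\vb\in\zr{q}^n.
	\]
	For $\vc\in\zr{q}^n$, the binomial theorem gives $\sum_{\vb\in\zr{q}^n}(\vz-\vx)^\vb\,\partial_\vb\vx^\vc=\vz^\vc$. Therefore
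	\[
		\sum_{\vb\in\zr{q}^n}(\vz-\vx)^\vb\,\partial_\vb g=\sum_{\vc\in\zr{q}^n}\vz^\vc g_\vc(\vx^q).
	\]
	Comparing coefficients of $\vz^\vc$ shows that $g_\vc(\vx^q)$ is a linear combination of the polynomials $\vx^{\vb-\vc}\partial_\vb g$, where $\vb\in\zr{q}^n$ and $\vb\ge\vc$ coordinatewise. Hence $\vx^\va V\subseteq\cS_q(g)$ for each $\va\in\zr{q}^n$.

	All monomials that occur in $\vx^\va V$ have exponent congruent to $\va$ modulo $q$. The sum of these $q^n$ spaces is therefore direct, and $\dim\cS_q(g)\ge q^n\dim V$.
\end{proof}

Next we move a polynomial from characteristic zero to a field where this lemma applies.

\begin{lemma}\label{lem:reduce}
	Let $\F$ have characteristic zero, and let $f\in\F[x_1,\ldots,x_n]$ be nonzero. Then there is a field $\K$ of characteristic $2$ and a nonzero $g\in\K[x_1,\ldots,x_n]$ such that
	\begin{itemize}
		\item $\deg g\le\deg f$ and $\gamma(g)\le\gamma(f)$.
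		\item For every $\vw\in\N^n$, if $g(t^\vw)\ne0$ then $f(t^\vw)\ne0$.
	\end{itemize}
\end{lemma}
\begin{proof}
	Let $R$ be the valuation ring of Lemma~\ref{lem:chevalley}, and let $\K$ be its residue field. Of any two nonzero elements of $\F$, one is an $R$-multiple of the other. So there is a nonzero coefficient of $f$ of which all the others are $R$-multiples. Dividing by it, we may assume that $f\in R[\vx]$ and that some coefficient of $f$ is $1$. Let $g$ be the image of $f$ in $\K[\vx]$. Then $g\ne0$ and $\deg g\le\deg f$.

	\uline{growth:} Fix $q$, and form the matrix whose rows are the coefficient vectors of the generators $\vx^\va\partial_\vb f$ of $\cS_q(f)$. The operators $\vx^\va\partial_\vb$ are defined over $\Z$. Thus the matrix has entries in $R$, and its image over $\K$ is the corresponding matrix for $g$. A minor with nonzero image is nonzero, so $\dim_\K\cS_q(g)\le\dim_\F\cS_q(f)$.

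	\uline{substitution:} The polynomial $g(t^\vw)$ is the image of $f(t^\vw)\in R[t]$.
\end{proof}

\section{Isolating Polynomials of Small Digit Rank}\label{sec:isolation}

In this section we construct weights that isolate any polynomial whose digit matrices have low rank. Throughout, we fix the number of variables $n$ and an integer $p\ge2$. The field $\K$ is arbitrary.

\subsection{Ties Satisfy Few Equations}

We first define the functions that describe the lightest monomial in a box. For a nonzero $g\in\K[\vx]$, a scale $q$ and $i\in[\rank M_q(g)]$, put
\begin{equation}\label{eq:alpha}
	\alpha_{q,i}(\vw):=\min_I\ \max_{\va\in I}\ \ip{\va}{\vw},
\end{equation}
where $I\subseteq\zr{q}^n$ ranges over the index sets of $i$ linearly independent rows of $M_q(g)$. These numbers are the weights in a minimum-weight basis of the rows. The basis can change abruptly with $\vw$, but its weights cannot.

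\begin{lemma}\label{lem:alpha}
	Let $\vw,\vv\in\Z^n$.
	\begin{enumerate}
		\item If column $\vh$ of $M_q(g)$ is nonzero, then $\min\{\ip{\va}{\vw}:M_q(g)_{\va,\vh}\ne0\}=\alpha_{q,i}(\vw)$ for some $i$.
		\item For all $i$ and $i'$, the values of $\alpha_{q,i}-\alpha_{q,i'}$ at $\vw$ and at $\vw+\vv$ differ by at most $(q-1)|\vv|_1$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	\uline{(1):} Let $\theta$ be the minimum, and let $i$ be the rank of the rows of weight at most $\theta$. One of these rows is nonzero in column $\vh$, while all rows of weight less than $\theta$ vanish there. So the latter have rank less than $i$, and $\alpha_{q,i}(\vw)=\theta$.

	\uline{(2):} As $\va$ ranges over $\zr{q}^n$, the numbers $\ip{\va}{\vv}$ lie in an interval $J$ of length $(q-1)|\vv|_1$. By \eqref{eq:alpha}, the difference $\alpha_{q,i}(\vw+\vv)-\alpha_{q,i}(\vw)$ lies in this same interval $J$ for every $i$.
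\end{proof}

We next specify the offsets between boxes that we will have to consider.

\begin{definition}[Offsets]
	Let $\cB$ be the set of nonzero $\vb\in\Z^n$ with $\cs(\vb)\le(72p)^n$. An offset $\vb\in\cB$ is \emph{long} if $\cs(\vb)>72^n$. A pair $(q,\vb)$ is \emph{admissible} if $q\in\{1,p,p^2,\ldots\}$, $\vb\in\cB$, and either $q=1$ or $\vb$ is long.
\end{definition}

By Lemma~\ref{lem:cone}, $|\cB|\le p^{O(n)}$. Every tie is visible at some admissible pair.

\begin{lemma}\label{lem:tie}
	Let $g$ be nonzero and of degree at most $d$, and suppose that $\vw$ does not isolate $g$. Then there are an admissible pair $(q,\vb)$ with $q\le d$ and indices $i,i'\in[\rank M_q(g)]$ such that
	\begin{equation}\label{eq:tie}
		q\ip{\vb}{\vw}+\alpha_{q,i}(\vw)-\alpha_{q,i'}(\vw)=0.
	\end{equation}
\end{lemma}
\begin{proof}
	Let $\vx^\ve\ne\vx^{\ve'}$ be two monomials of $g$ of least weight. For each power $q$ of $p$, let $\vb_q:=\lfloor\ve/q\rfloor-\lfloor\ve'/q\rfloor$, with floors taken coordinatewise. Since $\vb_q=\vec0$ when $q>d$, there is a least $q$ with $\cs(\vb_q)\le(72p)^n$. We claim that $(q,\vb_q)$ is admissible.

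	\uline{$q=1$:} Here $\vb_q=\ve-\ve'$ is nonzero, as required.

	\uline{$q>1$:} The vector $\lfloor\ve/(q/p)\rfloor$ lies in $p\lfloor\ve/q\rfloor+\zr{p}^n$, and similarly for $\ve'$. Hence in each coordinate
	\[
		1+|(\vb_{q/p})_j|\le p\,\bigl(1+|(\vb_q)_j|\bigr).
	\]
	By the minimality of $q$, we get $\cs(\vb_q)\ge\cs(\vb_{q/p})/p^n>72^n$. So $\vb_q$ is nonzero and long.

	In both cases $\vb_q\ne\vec0$, and so $q\le d$. Now write $\ve=\va+q\vh$ and $\ve'=\va'+q\vh'$ with $\va,\va'\in\zr{q}^n$, so that $\vb_q=\vh-\vh'$. As $\vx^\ve$ has least weight in $g$, row $\va$ has least weight among the rows that are nonzero in column $\vh$. Lemma~\ref{lem:alpha}(1) gives $\ip{\va}{\vw}=\alpha_{q,i}(\vw)$ for some $i$. In the same way $\ip{\va'}{\vw}=\alpha_{q,i'}(\vw)$ for some $i'$. The equality $\ip{\ve}{\vw}=\ip{\ve'}{\vw}$ is then \eqref{eq:tie}.
\end{proof}

\subsection{Directions that Detect an Offset}

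We now look for directions in which the first term of \eqref{eq:tie} outpaces the others.

\begin{definition}
	A vector $\vv\in\Z^n$ \emph{detects} $\vb\in\cB$ if $\ip{\vb}{\vv}\ne0$ and, in case $\vb$ is long, also $|\ip{\vb}{\vv}|\ge2|\vv|_1$.
\end{definition}

Detection is unchanged when $\vv$ is multiplied by a positive integer. A long offset may have all of its coordinates of constant size, and then we want $\vv$ to be concentrated on a few coordinates. It may instead have one huge coordinate, and then we want $\vv$ to be spread out. Inverse-square decay meets both needs, as well as those in between.

\begin{construction}\label{con:direction}
	Fix a prime $P$ with $n\le P\le2n$. Choose $\sigma\in[P-1]$, $\tau\in[P]$ and signs $\xi_1,\ldots,\xi_n\in\{\pm1\}$, uniformly and independently. For $j\in[n]$, let $\pi(j)\in[P]$ be congruent to $\sigma j+\tau$ modulo $P$. Define $\vu\in\Z^n$ by
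	\[
		u_j:=\xi_j\left\lfloor P^2/\pi(j)^2\right\rfloor.
	\]
\end{construction}

Each $\pi(j)$ is uniform in $[P]$. For $j\ne j'$, the pair $(\pi(j),\pi(j'))$ is uniform among pairs of distinct elements.

\begin{lemma}\label{lem:detect}
	For each $\vb\in\cB$, the vector $\vu$ of Construction~\ref{con:direction} detects $\vb$ with probability at least $1/4$.
\end{lemma}
\begin{proof}
	Fix $\pi$ and $j$. Whatever the other signs are, at least one of the two values of $\xi_j$ gives $|\ip{\vb}{\vu}|\ge|b_ju_j|$. So this inequality holds with probability at least $1/2$ over the signs.

	\uline{$\vb$ not long:} All $u_j$ are nonzero, so we may apply this to any $j$ with $b_j\ne0$.

	\uline{$\vb$ long:} Since $\pi$ is injective, $|\vu|_1\le P^2\sum_{i\in[P]}i^{-2}<2P^2$. Also $|u_j|\ge P^2/(2\pi(j)^2)$. Let $m_j:=\lfloor\sqrt{|b_j|/8}\rfloor$. If $\pi(j)\le m_j$, then
	\[
		|b_ju_j|\ge8\pi(j)^2\cdot\frac{P^2}{2\pi(j)^2}=4P^2>2|\vu|_1.
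	\]
	It therefore suffices to show that $X:=|\{j:\pi(j)\le m_j\}|$ is positive with probability at least $1/2$. This is clear if some $m_j\ge P$, so assume that all $m_j<P$.

	We have $8(m_j+1)^2\ge1+|b_j|$. By the inequality of arithmetic and geometric means,
	\[
		\frac1n\sum_j(m_j+1)\ge\left(\frac{\cs(\vb)}{8^n}\right)^{1/(2n)}>3.
	\]
	Thus $\sum_jm_j>2n\ge P$, and $\E X=\sum_jm_j/P\ge1$. For $j\ne j'$ with $m_j\le m_{j'}$,
	\[
		\Pr\bigl[\pi(j)\le m_j\text{ and }\pi(j')\le m_{j'}\bigr]=\frac{m_j(m_{j'}-1)}{P(P-1)}\le\frac{m_jm_{j'}}{P^2}.
	\]
	Hence $\E X^2\le\E X+(\E X)^2\le2(\E X)^2$. By the Cauchy--Schwarz inequality, $\Pr[X>0]\ge(\E X)^2/\E X^2\ge1/2$.
\end{proof}

We need several directions for each offset, and their effects must have very different sizes. There are few enough offsets that we can choose the directions greedily.

\begin{lemma}\label{lem:greedy}
	Given $\ell\ge1$, we can compute deterministically, in time $\poly(p^n,\ell)$, vectors $\vv_1,\ldots,\vv_\ell\in\Z^n$ with $|\vv_k|_\infty\le4n^2\cdot4^{4\ell}$, together with sets $K_\vb\subseteq[\ell]$ for $\vb\in\cB$, such that
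	\begin{enumerate}
		\item If $k\in K_\vb$, then $\vv_k$ detects $\vb$.
		\item For distinct $k,k'\in K_\vb$, one of $|\ip{\vb}{\vv_k}|$ and $|\ip{\vb}{\vv_{k'}}|$ is at least $4$ times the other.
		\item $\sum_{\vb\in\cB}2^{-|K_\vb|}\le(15/16)^\ell\,|\cB|$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Start with all $K_\vb$ empty, so that $\Phi:=\sum_\vb2^{-|K_\vb|}$ equals $|\cB|$. In step $k$ we choose $\vv_k$, and add $k$ to every set $K_\vb$ for which this preserves (1) and (2).

	Consider the random choice $\vv_k=4^\kappa\vu$, where $\vu$ comes from Construction~\ref{con:direction} and $\kappa$ is independent and uniform in $[4\ell]$. Fix $\vb$, and condition on a value of $\vu$ that detects $\vb$. For any $A>0$, the open interval $(A/4,4A)$ contains $4^\kappa|\ip{\vb}{\vu}|$ for at most two values of $\kappa$. The set $K_\vb$ has fewer than $\ell$ elements so far, so (2) excludes at most half of the values of $\kappa$. By Lemma~\ref{lem:detect}, the index $k$ joins $K_\vb$ with probability at least $1/8$.

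	When it does, the term of $\vb$ in $\Phi$ is halved. So the expected new value of $\Phi$ is at most $15\Phi/16$. The sample space has at most $4\ell\cdot P^2\cdot2^n$ points. We try them all and keep one that minimizes $\Phi$.
\end{proof}

\subsection{The Isolating Weights}

Our weights are the subset sums of these directions, translated to be positive.

\begin{construction}\label{con:weights}
	Given integers $d,W\ge1$, let
	\[
		\ell:=16\left\lceil\lg\bigl(2\,W^2\,|\cB|\,\lceil\lg2d\rceil\bigr)\right\rceil,
	\]
	and take $\vv_1,\ldots,\vv_\ell$ from Lemma~\ref{lem:greedy}. Put $N:=1+\sum_k|\vv_k|_\infty$. For $\vz\in\{0,1\}^\ell$, define
	\[
		\vw(\vz):=(N,\ldots,N)+\sum_{k\in[\ell]}z_k\vv_k\ \in\ [2N]^n.
	\]
	Let $\cW_{n,d,W,p}$ be the list of these $2^\ell$ vectors.
\end{construction}

Both $2^\ell$ and $N$ are $(p^nW\lg2d)^{O(1)}$, and so is the time needed to write down the list. We now show that each equation \eqref{eq:tie} has few solutions on it.

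\begin{lemma}\label{lem:flip}
	Assume the setup of Construction~\ref{con:weights}. Let $g\ne0$, let $(q,\vb)$ be admissible, and let $i,i'\in[\rank M_q(g)]$. For uniform $\vz\in\{0,1\}^\ell$, the vector $\vw(\vz)$ satisfies \eqref{eq:tie} with probability at most $2^{-|K_\vb|}$.
\end{lemma}
\begin{proof}
	Let $H(\vz)$ be the left side of \eqref{eq:tie} at $\vw(\vz)$. Fix the bits of $\vz$ outside $K_\vb$. We show that $H$ is injective on the resulting subcube, so that it vanishes there at most once.

	Let $\vz\ne\vz'$ lie in the subcube, and let $S\subseteq K_\vb$ be the set of bits on which they differ. Then $\vv:=\vw(\vz)-\vw(\vz')=\sum_{k\in S}\pm\vv_k$. Lemma~\ref{lem:alpha}(2) gives
	\[
		|H(\vz)-H(\vz')|\ge q\,|\ip{\vb}{\vv}|-(q-1)\,|\vv|_1.
	\]
	Let $A>0$ be the largest of the numbers $|\ip{\vb}{\vv_k}|$ with $k\in S$. By Lemma~\ref{lem:greedy}(2), the others sum to less than $A(1/4+1/16+\cdots)=A/3$. Thus $|\ip{\vb}{\vv}|>2A/3$.

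	\uline{$q=1$:} The term $(q-1)|\vv|_1$ is zero, so $H(\vz)\ne H(\vz')$.

	\uline{$q>1$:} Here $\vb$ is long, and $\vv_k$ detects it for each $k\in S$. Hence
	\[
		|\vv|_1\le\sum_{k\in S}|\vv_k|_1\le\frac12\sum_{k\in S}|\ip{\vb}{\vv_k}|<\frac{2A}{3}<|\ip{\vb}{\vv}|,
	\]
	and again $H(\vz)\ne H(\vz')$.
\end{proof}

A union bound gives the main result of this section.

\begin{theorem}\label{thm:isolation}
	Let $g\in\K[x_1,\ldots,x_n]$ be nonzero and of degree at most $d$. Suppose that $\rank M_q(g)\le W$ for every power $q$ of $p$. Then at least half of the vectors in the list $\cW_{n,d,W,p}$ isolate $g$.
\end{theorem}
\begin{proof}
	By Lemma~\ref{lem:tie}, a vector that fails to isolate $g$ satisfies one of the equations \eqref{eq:tie}. There are at most $\lg2d$ choices for $q$, and at most $W^2$ choices for $(i,i')$. By Lemma~\ref{lem:flip} and Lemma~\ref{lem:greedy}(3), the fraction of vectors that fail is at most
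	\[
		W^2\lg(2d)\sum_{\vb\in\cB}2^{-|K_\vb|}\le W^2\lg(2d)\,|\cB|\left(\frac{15}{16}\right)^\ell.
	\]
	Since $(15/16)^{16}<1/2$, our choice of $\ell$ makes this at most $1/2$.
\end{proof}

\section{Hitting Sets}\label{sec:hitting}

In this section we combine the previous results, starting with polynomials of small growth.

\begin{theorem}[Main]\label{thm:main}
	Let $n,d,W\ge1$ be integers, and let $\F$ be a field. Let $p$ be the characteristic of $\F$ if this is positive, and let $p=2$ otherwise. If $f\in\F[x_1,\ldots,x_n]$ is nonzero, $\deg f\le d$ and $\gamma(f)\le W$, then $f(t^\vw)\ne0$ for at least half of the vectors $\vw$ in $\cW_{n,d,W,p}$.

	Consequently, let $N$ be as in Construction~\ref{con:weights}, and let $T\subseteq\F$ be any set of $2Nd+1$ elements. Then
	\[
		\cH:=\left\{(\tau^{w_1},\ldots,\tau^{w_n})\;:\;\vw\in\cW_{n,d,W,p},\ \tau\in T\right\}
	\]
	is a hitting set for these polynomials, of size $d\cdot(p^nW\lg2d)^{O(1)}$. In characteristic zero it is explicit for $T=[2Nd+1]$.
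\end{theorem}
\begin{proof}
	\uline{substitution:} In positive characteristic, let $g:=f$. In characteristic zero, let $g$ be the polynomial given by Lemma~\ref{lem:reduce}. In either case $g$ is a nonzero polynomial over a field of characteristic $p$, with degree at most $d$ and growth at most $W$. Lemma~\ref{lem:cartier} gives $\rank M_q(g)\le W$ for every power $q$ of $p$. By Theorem~\ref{thm:isolation}, at least half of the vectors $\vw$ isolate $g$. For each of them $g(t^\vw)\ne0$, and hence $f(t^\vw)\ne0$.

	\uline{hitting set:} The entries of $\vw$ are at most $2N$, so $f(t^\vw)$ has degree at most $2Nd$. If it is nonzero, then it is nonzero at some point of $T$.

	\uline{size, explicitness:} We have $|\cH|\le2^\ell(2Nd+1)$. For $T=[2Nd+1]$, each coordinate is an integer of $O(N\lg(2Nd))$ bits. The claims follow from the bounds stated after Construction~\ref{con:weights}.
\end{proof}

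The first part of the theorem is Theorem~\ref{thm:intro-growth}. Together with the growth bound of Section~\ref{sec:growth}, the second part gives Theorem~\ref{thm:intro-main}.

\begin{corollary}\label{cor:power-sums}
	Let $\F$ have characteristic zero. The $n$-variate $(s,r,\delta)$-power sums of degree at most $d$, and their limits, have an explicit hitting set in $\Z^n$ of size $d\cdot(s\lg2d)^{O(1)}\cdot(\delta+1)^{O(n+r)}$.
\end{corollary}
\begin{proof}
	By Lemma~\ref{lem:growth} and Remark~\ref{rem:border}, we may apply Theorem~\ref{thm:main} with $W=s(3\delta+9)^{n+r}$. Since $\delta\ge1$, both $2^n$ and $(3\delta+9)^{n+r}$ are $(\delta+1)^{O(n+r)}$.
\end{proof}

Some dependence of this kind on $\delta$ is necessary. If $d\ge\delta$, the class contains all polynomials of degree at most $\delta$, so a hitting set needs at least $\binom{n+\delta}{n}\ge(1+\delta/n)^n$ points. For $\delta\ge n^2$ this is at least $(\delta+1)^{n/2}$.

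Finally, as was done for $\delta=1$ in~\cite{FGS18}, we can replace the number of variables by the number of linear forms on which the polynomial depends. We ask this only of the polynomial, and not of its summands.

\begin{corollary}\label{cor:essential}
	Let $\F$ have characteristic zero, and let $1\le k\le n$. Let $\cC$ be the class of $n$-variate $(s,r,\delta)$-power sums of degree at most $d$ that can be written as polynomials in $k$ linear forms. Then $\cC$ has an explicit hitting set of size $nd\cdot(s\lg2d)^{O(1)}\cdot(\delta+1)^{O(k+r)}$.
\end{corollary}
\begin{proof}
	Write a nonzero $f\in\cC$ as $F(M\vx)$, where $M\in\F^{k\times n}$. Replacing dependent linear forms by independent ones, we may assume that $M$ has rank $k$. By Lemma~\ref{lem:GR}, the matrix $M\cdot E(\tau)$ is invertible for some $\tau\in[nk^2+1]$. For this $\tau$, the polynomial $f(E(\tau)\vy)=F(M\cdot E(\tau)\vy)$ is nonzero. It is also an $(s,r,\delta)$-power sum of degree at most $d$ in the $k$ variables $\vy$.

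	Let $\cH$ be the hitting set of Corollary~\ref{cor:power-sums} for $k$ variables. Then $\{E(\tau)\vh:\tau\in[nk^2+1],\ \vh\in\cH\}$ is an explicit hitting set for $\cC$ of the stated size.
\end{proof}

\end{document}
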